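\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bdu}{\partial\U}
\newcommand{\tphi}{T_\phi}
\newcommand{\tpsi}{T_\psi}
\newcommand{\inter}{\mathcal{I}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ee}[1]{\mathrm{EE}(#1)}
\newcommand{\bilin}[2]{\langle#1,\,#2\rangle}

\begin{document}

\title[Intertwining and equivalence of Toeplitz operators]{Intertwining and unitary equivalence of analytic Toeplitz operators with arbitrary symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

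\begin{abstract}
Let $\phi$ and $\psi$ be nonconstant bounded analytic functions on the unit disc. We prove that some nonzero operator $X$ on the Hardy space $H^2$ satisfies $X\tphi=\tpsi X$ if and only if $\psi\circ u=\phi\circ\omega$ for an inner function $u$ and a holomorphic self-map $\omega$ of the disc. The proof represents every such $X$ by a weight on the Riemann surface $\psi(z)=\phi(\zeta)$. We use this representation to classify all analytic Toeplitz operators up to unitary equivalence, and to determine their reducing subspaces, double commutants, and extended eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A bounded operator $X$ is said to \emph{intertwine} the Hilbert-space operators $A$ and $B$ if
\[
XA=BX\quad\text{and}\quad X\ne0 .
\]
Following Bourdon and Shapiro \cite{BS}, we write $A\propto B$ when such an $X$ exists, and we call $\lambda\in\C$ an \emph{extended eigenvalue} of $A$ when $\lambda A\propto A$. Our subject is this relation for the \emph{analytic Toeplitz operators} $\tphi f=\phi f$, where $f$ ranges over the Hardy space $H^2$ of the open unit disc $\U$ and $\phi\in H^\infty$. The problem is to decide from the two symbols whether $\tphi\propto\tpsi$. It is trivial if either symbol is constant \cite[Section 1]{BS}, so \emph{we assume throughout that $\phi$ and $\psi$ are nonconstant}. Inner functions are also understood to be nonconstant, although the inner factor of a function may be constant.

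Deddens \cite{Ded1,Ded2} showed that $\tphi\propto\tpsi$ forces $\psi(\U)$ into the closure of $\phi(\U)$, and he solved the problem when $\phi$ is univalent or inner. The strongest later results known to us are those of \cite{BS}, which include the following.
\begin{itemize}
\item[{\bf BS1}] If $\phi$ is a covering map and $\partial\phi(\U)$ is a union of nondegenerate continua, then $\tphi\propto\tpsi$ if and only if $\psi(\U)\subset\phi(\U)$.
\item[{\bf BS2}] If $\phi$ singly covers an open set that meets $\psi(\U)$, then $\tphi\propto\tpsi$ if and only if $\psi$ is \emph{subordinate} to $\phi$, that is, $\psi=\phi\circ\omega$ for a holomorphic self-map $\omega$ of $\U$.
\end{itemize}
Neither criterion holds in general. The images alone cannot decide the question, by an example of Cowen described in \cite[Section 1]{BS}, and subordination is not necessary when $\phi$ is inner. Our main result, Theorem \ref{main}, needs no hypothesis on the symbols:
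\begin{quote}\em
$\tphi\propto\tpsi$ if and only if there is an inner function $u$ such that $\psi\circ u$ is subordinate to $\phi$.
\end{quote}

After some preliminaries in Section \ref{prelim}, we prove this in Section \ref{operators}. We show that each intertwining operator is a sum of local weighted composition operators, with a weight that is holomorphic on the surface $\psi(z)=\phi(\zeta)$, and we identify exactly the components of the surface on which a weight can be nonzero. The use of such surfaces goes back to Thomson \cite{Th} and Cowen \cite{Cow1}, whose structure theorems for $\{\tphi\}'$ assume that $\phi-\phi(a)$ has a finite Blaschke product as its inner factor for suitable $a$. A boundary uniqueness argument (Lemma \ref{vanishing}) lets us work without any finiteness assumption.

In Section \ref{containment} we solve the problem for all covering maps in terms of images, and show that $\propto$ is transitive on nonconstant symbols. We also prove the necessity half of a conjecture of Deddens, which was left open in \cite{BS}; the conjecture is still described as open in \cite{GL}. Section \ref{commutants} finds the double commutant of $\tphi$ and decides which intertwining operators lift to $L^2$. Deddens and Wong \cite{DW} had asked whether commutants always lift, and Cowen \cite{Cow2} gave a counterexample.

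Section \ref{unitary} treats unitary intertwining operators. Cowen \cite{Cow3} proved that $T_{F\circ\theta}$ and $T_{F\circ\eta}$ are unitarily equivalent when $\theta$ and $\eta$ are inner functions of the same degree, and obtained a converse under a finiteness hypothesis. We prove the converse in full (Theorem \ref{classification}):
\begin{quote}\em
$\tphi$ and $\tpsi$ are unitarily equivalent if and only if $\phi=F\circ\theta$ and $\psi=F\circ\eta$, where $F\in H^\infty$ and $\theta$, $\eta$ are inner functions of the same degree.
\end{quote}
The same theorem identifies the von Neumann algebra $\{\tphi,\tphi^*\}'$ for every $\phi$, and so settles the problem of reducing subspaces that was taken up by Nordgren \cite{N} and pursued in \cite{A,AB,Ball}. Abrahamse \cite{A} discovered that automorphic symbols have reducing subspaces which do not come from inner functions. It turns out that inner functions and automorphisms are the only two sources. In Section \ref{eevs} we return to extended eigenvalues.

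\section{Preliminaries}\label{prelim}

Let $m$ be normalized arc length on $\bdu$, and let $L^2=L^2(m)$. We write $P$ for the projection of $L^2$ onto $H^2$, $M_\phi$ for multiplication by $\phi$ on $L^2$, $S$ for the forward shift on $H^2$, and $K_z$ for the reproducing kernel at $z$. When boundary values need to be distinguished, $f^*$ denotes the extension of $f$ to $\U$ and almost all of $\bdu$ by nontangential limits. ``Self-map'' means holomorphic self-map of $\U$, and ``capacity'' means logarithmic capacity. We put
\[
\inter(\phi,\psi)=\{X: X\tphi=\tpsi X\}.
\]

We use three classical results.

\begin{proposition}[Rudin--Frostman \cite{Ru}]\label{frostman}
If $f\in H^\infty$ is nonconstant, then $f-w$ has no singular inner factor for all $w$ outside a set of capacity zero. In particular, $\U\setminus u(\U)$ has capacity zero if $u$ is inner.
\end{proposition}

\begin{proposition}[Littlewood, L\"owner, Ryff; see \cite{CM,Ry}]\label{ryff}
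Let $\omega$ be a self-map. Then $C_\omega f=f\circ\omega$ defines a bounded operator on $H^2$, preimages under $\omega^*$ of null subsets of $\bdu$ are null, and $(f\circ\omega)^*=f^*\circ\omega^*$ a.e.\ for $f\in H^2$. If $\omega$ is inner, then $C_\omega$ preserves inner functions and outer functions; if also $\omega(0)=0$, then $\omega^*$ preserves $m$.
\end{proposition}

\begin{proposition}[see \cite{CL}]\label{uniqueness}
{\rm(a)} {\rm(Luzin--Privalov)} A holomorphic function on $\U$ with nontangential limit zero on a set of positive measure vanishes identically.

{\rm(b)} {\rm(Frostman, Nevanlinna)} If $f\in H^\infty$ is nonconstant and $E$ has capacity zero, then $f^*\notin E$ a.e.\ on $\bdu$.
\end{proposition}

The \emph{degree} of an inner function $u$ is $\deg u=\dim(H^2\ominus uH^2)\in\{1,2,\dots,\infty\}$. The next result is the Wold decomposition of $T_u$, in the form used in \cite{Cow3}.

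\begin{proposition}\label{wold}
Let $u$ be inner, and let $(g_j)$ be an orthonormal basis of $H^2\ominus uH^2$. The operators $V_jf=g_j\cdot(f\circ u)$ are isometries whose ranges are orthogonal and span $H^2$, and for $b\in H^\infty$,
\[
T_{b\circ u}V_j=V_jT_b,\qquad V_j^*T_{b\circ u}=T_bV_j^* .
\]
Thus $T_{b\circ u}$ is unitarily equivalent to the direct sum of $\deg u$ copies of $T_b$.
\end{proposition}

\begin{proof}
The functions $g_ju^n$, $n\ge0$, form an orthonormal basis of $H^2$. The first identity is evident. It shows that the range of every $V_j$ is invariant, hence reducing, and the second identity follows.
\end{proof}

\begin{lemma}\label{iteration}
Let $\theta$ be inner with $\theta(a)=0$. Suppose $\caln\subset H^2$, and $(f-f(a))/\theta\in\caln$ whenever $f\in\caln$. Then each $f\in\caln$ equals $g\circ\theta$ for some $g\in H^2$, which is bounded if $f$ is.
\end{lemma}

\begin{proof}
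After composing with an automorphism we may take $a=0$. Iteration gives $f=\sum_{k<n}c_k\theta^k+\theta^nf_n$ with $f_n\in H^2$. The terms are orthogonal, so $g=\sum c_kz^k\in H^2$. The function $f-g\circ\theta$ vanishes to infinite order at $0$, so it is zero. By Proposition \ref{ryff}, $|f^*|$ and $|g^*|$ have the same distribution.
\end{proof}

\begin{lemma}\label{dense}
If $f\in H^\infty$ is nonconstant, then the spaces $\bar f^{\,k}H^2$, $k\ge0$, span a dense subspace of $L^2$.
\end{lemma}

\begin{proof}
Their closed span contains $H^2$ and is invariant under multiplication by $z$ and by $\bar f$. By the Beurling--Wiener description of the invariant subspaces of the bilateral shift, it is $L^2$ or $qH^2$ with $|q|=1$ a.e. The second case would give $\bar f\in H^2$.
\end{proof}

\section{Intertwining Operators}\label{operators}

Let
\[
\Sigma=\Sigma(\phi,\psi)=\{(z,\zeta)\in\U^2:\psi(z)=\phi(\zeta),\ \psi'(z)\phi'(\zeta)\ne0\}.
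\]
This is a one-dimensional complex manifold, possibly empty, on which each of $z$ and $\zeta$ is a local coordinate. It has at most countably many components. Call $z\in\U$ \emph{regular} if $\psi'(z)\neq0$, the number $\psi(z)$ is not a critical value of $\phi$, and $\phi-\psi(z)$ has no singular inner factor. By Proposition \ref{frostman}, almost every $z$ (with respect to area) is regular. Hence the points of $\Sigma$ with regular first coordinate are dense in $\Sigma$.

For $\zeta\in\U$ set
\[
q_\zeta(t)=\frac{\phi(t)-\phi(\zeta)}{t-\zeta}.
\]
Then $q_\zeta\in H^\infty$, and $\zeta\mapsto q_\zeta$ is a holomorphic map into $H^2$.

\begin{definition}
The \emph{weight} of $X\in\inter(\phi,\psi)$ is the holomorphic function
\[
h_X(z,\zeta)=\frac{(Xq_\zeta)(z)}{\phi'(\zeta)}\qquad((z,\zeta)\in\Sigma).
\]
The \emph{support} of $X$ is the collection of components of $\Sigma$ on which $h_X\not\equiv0$.
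\end{definition}

At each point of $\Sigma$ the weight depends linearly on $X$, and continuously in the weak operator topology. It recovers $X$ as follows.

\begin{proposition}\label{representation}
Let $X\in\inter(\phi,\psi)$, let $z$ be regular, and let $\zeta_1,\zeta_2,\dots$ be the solutions of $\phi(\zeta)=\psi(z)$. Let $b_N$ be the standard Blaschke product with zeros $\zeta_j$, $j>N$. Then
\begin{equation}\label{formula}
(Xf)(z)=\lim_{N\to\infty}\sum_{j\le N}h_X(z,\zeta_j)\,b_N(\zeta_j)f(\zeta_j)\qquad(f\in H^2).
\end{equation}
Consequently:
\begin{itemize}
\item[(a)] if $h_X\equiv0$, then $X=0$;
\item[(b)] if $f(\zeta_k)=0$ for all $k\ne j$, then $(Xf)(z)=h_X(z,\zeta_j)f(\zeta_j)$;
\item[(c)] for $a,b\in H^\infty$, the weight of $T_bXT_a$ is $b(z)h_X(z,\zeta)a(\zeta)$.
\end{itemize}
\end{proposition}

\begin{proof}
The functional $f\mapsto(Xf)(z)$ annihilates $(\phi-\psi(z))H^2$. By Beurling's theorem and the regularity of $z$, the closure of this space consists of all functions that vanish at every $\zeta_j$. Since $q_{\zeta_j}(\zeta_k)=\phi'(\zeta_j)\delta_{jk}$, one such function is
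\[
b_Nf-\sum_{j\le N}\frac{b_N(\zeta_j)f(\zeta_j)}{\phi'(\zeta_j)}\,q_{\zeta_j}.
\]
Now $b_N(0)\to1$, so $b_N\to1$ in $L^2$ and $b_Nf\to f$ in $H^2$. This proves (\ref{formula}), an empty sum being zero. Statements (a) and (b) follow at once. For (c), apply (b) to $aq_{\zeta_j}$ and use the density of regular points.
\end{proof}

Each component $R$ of $\Sigma$ carries a nonconstant bounded holomorphic function, so it has a universal covering map $(u,\omega):\U\to R$. We call this map a \emph{parametrization} of $R$. It is unique up to an automorphism of $\U$, both coordinates are locally univalent self-maps, and $\psi\circ u=\phi\circ\omega$.

\begin{definition}
The component $R$ is \emph{inner} if $u$ is inner, and \emph{doubly inner} if both $u$ and $\omega$ are inner.
\end{definition}

\begin{lemma}\label{boundary}
Every parametrization satisfies $\max(|u^*|,|\omega^*|)=1$ a.e.\ on $\bdu$.
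\end{lemma}

\begin{proof}
Suppose $(u,\omega)$ has radial limit $x\in\U^2$ at $s\in\bdu$. If $x\in\Sigma$, then $x\in R$, since $R$ is closed in $\Sigma$. A terminal part of the radius would then lie in a single relatively compact sheet over a small neighborhood of $x$, which is impossible. So $u^*(s)$ is a critical point of $\psi$, or $\omega^*(s)$ is a critical point of $\phi$. There are only countably many critical points, so these $s$ form a null set by Proposition \ref{uniqueness}.
\end{proof}

\begin{lemma}\label{vanishing}
Let $z\mapsto g_z$ and $z\mapsto a_z$ be holomorphic maps from $\U$ into $H^2$ and $L^2$, respectively, such that for each $z\in\U$,
\[
g_z^*=(\phi^*-\psi(z))\,a_z\quad\text{a.e.\ on }\bdu .
\]
If $R$ is a component of $\Sigma$ that is not inner, then $g_z(\zeta)=0$ for all $(z,\zeta)\in R$.
\end{lemma}

\begin{proof}
Write $g_z=\sum z^nG_n$ and $a_z=\sum z^nA_n$, where $\sum r^n(\|G_n\|+\|A_n\|)<\infty$ for every $r<1$. For $t$ outside a null subset of $\bdu$, both series in
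\begin{equation}\label{pointwise}
\sum z^nG_n^*(t)=(\phi^*(t)-\psi(z))\sum z^nA_n(t)
\end{equation}
converge throughout $\U$, and equality holds on a fixed countable dense set of points $z$. For these $t$, therefore, (\ref{pointwise}) holds for \emph{all} $z\in\U$.

Let $(u,\omega)$ parametrize $R$. The set $E=\{s\in\bdu:|u^*(s)|<1\}$ has positive measure, and $|\omega^*|=1$ a.e.\ on $E$ by Lemma \ref{boundary}. By Proposition \ref{ryff}, for almost every $s\in E$ the point $t=\omega^*(s)$ avoids the null set above, each $G_n\circ\omega$ has nontangential limit $G_n^*(t)$ at $s$, and $\phi^*(t)=\psi(u^*(s))$.

Consider the holomorphic function
\[
\Phi(s)=g_{u(s)}(\omega(s))=\sum u(s)^n\,G_n(\omega(s))\qquad(s\in\U).
\]
For a fixed aperture, let $N_n$ be the nontangential maximal function of $G_n\circ\omega$. Then $\|N_n\|\le C\|G_n\|$, with $C$ independent of $n$. So almost everywhere, $\sum r^nN_n<\infty$ for all $r<1$. Using a sequence of apertures and dominated convergence, we find that at almost every $s\in E$ the function $\Phi$ has nontangential limit $\sum u^*(s)^nG_n^*(\omega^*(s))$. This limit is zero, by (\ref{pointwise}) with $z=u^*(s)$ and $t=\omega^*(s)$. The Luzin--Privalov theorem now gives $\Phi\equiv0$.
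\end{proof}

\begin{theorem}\label{support}
The support of each $X\in\inter(\phi,\psi)$ consists of inner components. Conversely, for each inner component $R$ there is an $X\in\inter(\phi,\psi)$ whose support is $\{R\}$.
\end{theorem}

\begin{proof}
Given $X$, define functions of $t\in\bdu$ by
\[
a_z(t)=\overline{t\,(X^*K_z)(t)},\qquad g_z=(\phi-\psi(z))\,a_z .
\]
Both are holomorphic $L^2$-valued functions of $z$. For $n\ge0$,
\[
\int g_z\,t^{n+1}\,dm=\bilin{(\phi-\psi(z))t^n}{X^*K_z}=0,
\]
so $g_z\in H^2$. As a function of $t$, $1/(t-\zeta)$ is orthogonal to $H^2$. Hence by Cauchy's formula,
\[
g_z(\zeta)=\int g_z(t)\,\frac{t}{t-\zeta}\,dm
=\Big\langle\frac{\phi-\psi(z)}{t-\zeta},\,X^*K_z\Big\rangle
=\bilin{q_\zeta}{X^*K_z}=(Xq_\zeta)(z).
\]
The first assertion now follows from Lemma \ref{vanishing}.

For the converse, let $(u,\omega)$ parametrize $R$, and take the isometries $V_j$ that Proposition \ref{wold} associates with $u$. Since $\phi\circ\omega=\psi\circ u$,
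\begin{equation}\label{construction}
V_j^*C_\omega\tphi=V_j^*T_{\psi\circ u}C_\omega=\tpsi V_j^*C_\omega .
\end{equation}
The kernels of the $V_j^*$ intersect in $\{0\}$, so $X=V_j^*C_\omega\ne0$ for some $j$.

Let $(z,\zeta)\in\Sigma\setminus R$ be such that $u-z$ has no singular inner factor; such points are dense in $\Sigma\setminus R$. If $u(s)=z$, then $\phi(\omega(s))=\phi(\zeta)$, while $\omega(s)\ne\zeta$ because $(z,\omega(s))\in R$. Thus $q_\zeta\circ\omega$ vanishes at the zeros of $u-z$, all of which are simple. The outer factor $1-\bar zu$ of $u-z$ is invertible in $H^\infty$, so $q_\zeta\circ\omega=(u-z)f$ with $f\in H^2$. Hence $Xq_\zeta=(S-zI)V_j^*f$, and this function vanishes at $z$. So $h_X=0$ off $R$. By Proposition \ref{representation}(a), $h_X\not\equiv0$ on $R$.
\end{proof}

\begin{theorem}\label{main}
For nonconstant $\phi,\psi\in H^\infty$, the following are equivalent:
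\begin{itemize}
\item[(a)] $\tphi\propto\tpsi$;
\item[(b)] $\Sigma(\phi,\psi)$ has an inner component;
\item[(c)] $\psi\circ u=\phi\circ\omega$ for some inner function $u$ and some self-map $\omega$.
\end{itemize}
\end{theorem}

\begin{proof}
A nonzero member of $\inter(\phi,\psi)$ has nonempty support, so (a) implies (b) by Theorem \ref{support}. A parametrization of an inner component yields (c). Finally, (\ref{construction}) and the sentence following it use only (c), and they give (a).
\end{proof}

\begin{example}\rm
Let $\phi(z)=z^2+z$ and $\psi(z)=(z-1)/4$. Then $\psi(z^2)=\phi((z-1)/2)$, so $\tphi\propto\tpsi$. But $\psi$ is not subordinate to $\phi$, since $\psi=\phi\circ\omega$ would force $\omega(0)=-1/2$ and hence $\psi'(0)=0$. So the factor $u$ is needed even for polynomial symbols.
\end{example}

\section{Covering and Containment}\label{containment}

The first result of this section extends BS1 to all covering maps.

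\begin{theorem}\label{covering}
If $\tphi\propto\tpsi$, then $\psi(\U)\setminus\phi(\U)$ has capacity zero. If $\phi$ is a covering map, then the converse holds.
\end{theorem}

\begin{proof}
If $\psi\circ u=\phi\circ\omega$ with $u$ inner, then $\psi(\U)\setminus\phi(\U)\subset\psi(\U\setminus u(\U))$. This set has capacity zero by Proposition \ref{frostman}.

For the converse, $E=\psi^{-1}(\C\setminus\phi(\U))$ is relatively closed in $\U$ and has capacity zero, so $\U\setminus E$ is a domain. Let $u$ be its universal covering map. As in Lemma \ref{boundary}, the radial limits of $u$ lie in $E\cup\bdu$, so $u$ is inner by Proposition \ref{uniqueness}(b). Since $\psi\circ u$ maps $\U$ into $\phi(\U)$, it lifts through the covering $\phi$ to a self-map $\omega$. Now apply Theorem \ref{main}.
\end{proof}

The first assertion is essentially the capacitary isolation theorem of \cite[Theorem 3.2]{BS}. The point here is that, for covering maps, there is no other obstruction.

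The relation $\propto$ is not transitive for general operators \cite[Section 2]{BS}, but it is transitive in our setting.

\begin{proposition}\label{transitive}
If $\phi,\psi,\chi\in H^\infty$ are nonconstant, $\tphi\propto\tpsi$, and $\tpsi\propto T_\chi$, then $\tphi\propto T_\chi$.
\end{proposition}

\begin{proof}
Choose nonzero $X\in\inter(\phi,\psi)$ and $Y\in\inter(\psi,\chi)$. Every $YS^nX$ lies in $\inter(\phi,\chi)$. If all of these operators were zero, Beurling's theorem would give $YT_b=0$ for some nonzero $b\in H^\infty$. Then $Y=0$ by parts (c) and (a) of Proposition \ref{representation}.
\end{proof}

Deddens \cite{Ded1} conjectured that $\tphi\propto\tpsi$ exactly when $\overline{\psi(a)}$ is an eigenvalue of $\tphi^*$ for every $a\in\U$. The condition is known not to be sufficient, and its necessity was proved in \cite{BS} for inner $\psi$. In general, necessity has a short proof that is independent of Section \ref{operators}.

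\begin{proposition}
If $\tphi\propto\tpsi$, then $\overline{\psi(a)}$ is an eigenvalue of $\tphi^*$ for every $a\in\U$.
\end{proposition}

\begin{proof}
Let $X$ intertwine $\tphi$ and $\tpsi$, and let $k\ge0$ be the least order of vanishing at $a$ of a function in its range. The bounded functional $f\mapsto(Xf)^{(k)}(a)$ is nonzero. It annihilates $(\phi-\psi(a))H^2$, because $(\psi-\psi(a))Xf$ vanishes at $a$ to order greater than $k$. So $\tphi-\psi(a)I$ does not have dense range.
\end{proof}

\section{Commutants and Lifting}\label{commutants}

Every operator in $\{\tphi\}''$ commutes with $S$, and so is an analytic Toeplitz operator. We can now say which ones occur. For symbols in the class treated by Thomson and Cowen, see \cite{Cow1,GL,Th}.

\begin{theorem}
Let $f\in H^\infty$. Then $T_f\in\{\tphi\}''$ if and only if $f\circ u=f\circ\omega$ whenever $u$ is inner, $\omega$ is a self-map, and $\phi\circ u=\phi\circ\omega$. In particular, $\{\tphi\}'=\{S\}'$ if and only if $u=\omega$ for every such pair.
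\end{theorem}

\begin{proof}
Suppose $T_f\in\{\tphi\}''$, and let $(u,\omega)$ be such a pair. By (\ref{construction}), each $V_j^*C_\omega$ commutes with $\tphi$, hence with $T_f$. Applying both products to the function $1$, we get $V_j^*(f\circ\omega)=T_fV_j^*1=V_j^*(f\circ u)$ for all $j$. So $f\circ\omega=f\circ u$.

Conversely, the condition gives $f(z)=f(\zeta)$ on every inner component of $\Sigma(\phi,\phi)$. By Theorem \ref{support} and Proposition \ref{representation}(c), $T_fX$ and $XT_f$ have the same weight for each $X\in\{\tphi\}'$, so they are equal. For the last assertion take $f(z)\equiv z$.
\end{proof}

We say that $X\in\inter(\phi,\psi)$ \emph{lifts} if it extends to a bounded operator $\tilde X$ on $L^2$ with $\tilde XM_\phi=M_\psi\tilde X$.

\begin{theorem}\label{lifting}
An operator $X\in\inter(\phi,\psi)$ lifts if and only if its support consists of doubly inner components.
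\end{theorem}

\begin{proof}
If $X$ lifts, then
\[
Xq_\zeta=(\psi-\phi(\zeta))\,\tilde X\Big(\frac1{t-\zeta}\Big)\qquad(\zeta\in\U).
\]
Apply Lemma \ref{vanishing} with the roles of $(\phi,\zeta)$ and $(\psi,z)$ exchanged. It shows that $h_X$ vanishes on every component for which $\omega$ is not inner. With Theorem \ref{support}, this proves necessity.

Now suppose the support consists of doubly inner components. Let $w=\phi(0)$, and let $\theta$ and $\eta$ be the inner factors of $\phi-w$ and $\psi-w$; note that $\theta$ is nonconstant. Since $X$ maps $(\phi-w)^nH^2$ into $\eta^nH^2$, it also maps $\theta^nH^2$ into $\eta^nH^2$. So $X_nf=X(\theta^nf)/\eta^n$ defines an operator $X_n\in\inter(\phi,\psi)$ with $\|X_n\|\le\|X\|$ and
\[
\eta(z)^nh_{X_n}(z,\zeta)=\theta(\zeta)^nh_X(z,\zeta).
\]
If $(u,v)$ parametrizes a component $R$ in the support, then $\theta\circ v$ and $\eta\circ u$ are both inner factors of $\phi\circ v-w$. Hence $h_{X_n}=c_R^{\,n}h_X$ on $R$, where $c_R$ is a unimodular constant.

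By recurrence in a countable product of circles, there are integers $n_k\to\infty$ such that $c_R^{\,n_k}\to1$ for every such $R$. Every weak cluster point of $(X_{n_k})$ then has weight $h_X$, so $X_{n_k}\to X$ weakly. Let $\tilde X$ be a weak cluster point of the bounded sequence of operators
\[
Z_k=M_{\bar\eta}^{\,n_k}XPM_\theta^{\,n_k}
\]
on $L^2$. On $H^2$ we have $Z_k=X_{n_k}$, so $\tilde X$ extends $X$. If $f\in\bar\theta^{\,n}H^2$ and $n_k\ge n$, then $Z_k(\phi f)=\psi Z_kf$. By Lemma \ref{dense}, $\tilde XM_\phi=M_\psi\tilde X$.
\end{proof}

By Theorems \ref{support} and \ref{lifting}, the whole commutant of $\tphi$ lifts precisely when every inner component of $\Sigma(\phi,\phi)$ is doubly inner. For the next section we need the following consequence of Theorem \ref{lifting}; the extension argument in its proof is due to Bram \cite{Br}.

\begin{corollary}\label{doubly}
If $X\in\inter(\phi,\psi)$ and $X^*\in\inter(\psi,\phi)$, then the support of $X$ consists of doubly inner components.
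\end{corollary}

\begin{proof}
We may assume $\|X\|\le1$. The operator $X^*X$ commutes with $\tphi$, and hence so does $D=(I-X^*X)^{1/2}$. For $f_0,\dots,f_n\in H^2$,
\[
\Big\|\sum\bar\phi^kf_k\Big\|^2-\Big\|\sum\bar\psi^kXf_k\Big\|^2
=\sum_{j,k}\bilin{D^2\phi^jf_k}{\phi^kf_j}
=\Big\|\sum\bar\phi^kDf_k\Big\|^2\ge0 .
\]
By Lemma \ref{dense}, the map $\sum\bar\phi^kf_k\mapsto\sum\bar\psi^kXf_k$ extends to a contraction on $L^2$, which lifts $X$.
\end{proof}

\section{Unitary Equivalence and Reducing Subspaces}\label{unitary}

We begin by extracting from $\phi$ as large an inner function as possible.

\begin{definition}
A nonconstant $F\in H^\infty$ is \emph{primitive} if, whenever $F=F_1\circ\theta$ with $F_1\in H^\infty$ and $\theta$ inner, $\theta$ is an automorphism of $\U$.
\end{definition}

The proof of the next result follows the ideas of Ball \cite{Ball} and Aleksandrov \cite{Al} on conditional expectations that commute with $P$. Equations of the form $f\circ u=f\circ v$ were studied systematically by Stephenson \cite{St}. We claim no novelty for this function-theoretic step, and include the argument for completeness.

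\begin{proposition}\label{factorization}
{\rm(a)} Every nonconstant $\phi\in H^\infty$ can be written as $F\circ\theta$, with $F$ primitive and $\theta$ inner.

{\rm(b)} If $F_1$, $F_2$ are primitive, $u$, $v$ are inner, and $F_1\circ u=F_2\circ v$, then there is an automorphism $\gamma$ with $v=\gamma\circ u$ and $F_1=F_2\circ\gamma$.
\end{proposition}

\begin{proof}
Consider all inner $\eta$ with $\eta(0)=0$ and $\phi\in C_\eta H^\infty$; the identity map is one of them. For each, let $L_\eta$ be the closed span of $\{\eta^n:n\in\mathbb Z\}$ in $L^2$. This space is invariant under $P$, and $L_\eta\cap H^2=C_\eta H^2$. It is also the $L^2$ space of the complete $\sigma$-algebra generated by $\eta^*$. So the projection $E$ onto $L=\bigcap L_\eta$ is a conditional expectation that commutes with $P$. In particular, for $n\ge1$ the function $Ez^n$ is bounded, analytic, and zero at the origin.

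The space $L\cap zH^2$ contains $\phi-\phi(0)\ne0$. Let $k$ be the least order of vanishing at $0$ of its members, and set $\theta=Ez^k/\|Ez^k\|$. For $f\in L$, the number $\bilin{f}{\theta}$ is a fixed positive multiple of $\hat f(k)$. Hence for $f\in L\cap zH^2$ and $n\ge1$,
\[
\int f\bar\theta\,z^n\,dm=\int f\bar\theta\,Ez^n\,dm=\bilin{f\,Ez^n}{\theta}=0,
\]
since $f\,Ez^n$ belongs to $L$ and vanishes to order greater than $k$. Thus $f\bar\theta\in L\cap H^2$. Taking $f=\theta$ shows that $|\theta|^2$ is constant, so $\theta$ is inner. Lemma \ref{iteration}, with $\caln=L\cap H^2$, now gives $\phi=F\circ\theta$ with $F\in H^\infty$. Since $\theta$ belongs to every $L_\eta\cap H^2$, we also obtain:
\begin{equation}\label{universal}
\text{if $\eta$ is inner and $\phi\in C_\eta H^\infty$, then $\theta=\alpha\circ\eta$ with $\alpha$ inner.}
\end{equation}
(The normalization $\eta(0)=0$ is removed by composing with an automorphism.)

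If $F=F_1\circ\beta$ with $\beta$ inner, then (\ref{universal}) gives $\theta=\alpha\circ\beta\circ\theta$. So $\beta$ is a univalent inner function, hence an automorphism. This proves (a).

For (b), apply the construction to $\phi=F_1\circ u=F_2\circ v$. By (\ref{universal}), $\theta=\alpha_1\circ u=\alpha_2\circ v$ with $\alpha_1,\alpha_2$ inner. Then $F_i=F\circ\alpha_i$, so both $\alpha_i$ are automorphisms. Take $\gamma=\alpha_2^{-1}\circ\alpha_1$.
\end{proof}

Fix a primitive $F$, and let $\Gamma_F$ be the group of automorphisms $\gamma$ of $\U$ with $F\circ\gamma=F$. No element other than the identity fixes a point $a\in\U$, since otherwise $F$ would be a function of $((z-a)/(1-\bar az))^n$ for some $n\ge2$. The orbits of $\Gamma_F$ lie in level sets of $F$, so they are Blaschke sequences. Thus $\U/\Gamma_F$ is a Riemann surface with fundamental group $\Gamma_F$. It carries a nonconstant holomorphic function, so it is noncompact, and $\Gamma_F$ is a \emph{free group} of finite or countable rank, possibly zero.

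By freeness we can choose the square roots so that the unitary operators
\[
U_\gamma f=\sqrt{\gamma'}\cdot(f\circ\gamma)\qquad(\gamma\in\Gamma_F)
\]
satisfy $U_\gamma U_\delta=U_{\delta\circ\gamma}$. They commute with $T_F$. We write $L(\Gamma)$ for the von Neumann algebra of the regular representation of a group $\Gamma$. The next theorem has an analogue for covering maps on the Bergman space, due to Guo and Huang \cite{GH}; for the covering map of an annulus on $H^2$, see \cite{A}.

\begin{theorem}\label{primitive}
If $F$ is primitive, then $\calm=\{T_F,T_F^*\}'$ is generated by the operators $U_\gamma$ and is isomorphic to $L(\Gamma_F)$. In particular, $\calm$ has a faithful normal tracial state.
\end{theorem}

\begin{proof}
The graphs $R_\gamma=\{(z,\gamma(z)):F'(z)\ne0\}$, $\gamma\in\Gamma_F$, are distinct components of $\Sigma=\Sigma(F,F)$. By Proposition \ref{factorization}(b), every doubly inner component is one of them. So by Corollary \ref{doubly}, the support of each $X\in\calm$ consists of such graphs. Fix a regular point $a$, and note that all points of its orbit are regular.

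\medskip\noindent
{\sc Claim:} If $X\in\calm$ is self-adjoint, then on the diagonal $R_{\id}$ the weight $h_X$ is a real constant of modulus at most $\|X\|$.

\medskip
To prove this, let
\[
\mathcal C=\{Y\in\calm:\ Y=Y^*,\ \|Y\|\le\|X\|,\ h_Y=h_X\text{ on }R_{\id}\},
\]
a nonempty convex set that is compact in the weak operator topology. Choose a dense sequence $(x_k)$ in $\Sigma$, and numbers $\varepsilon_k>0$ so small that
\[
Q(Y)=\sum\varepsilon_k|h_Y(x_k)|^2
\]
converges uniformly on $\mathcal C$. Then $Q$ is continuous, and it is strictly convex by Proposition \ref{representation}(a). Let $Y$ be its unique minimizer on $\mathcal C$.

Let $\Lambda$ be the subgroup of $\Gamma_F$ generated by those $\gamma$ for which $R_\gamma$ is in the support of $Y$. Let $B$ be the Blaschke product with simple zeros on the orbit $\Lambda a$. Then $B\circ\gamma=\chi(\gamma)B$ for $\gamma\in\Lambda$, where $\chi$ is a unimodular character of $\Lambda$.

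If $z\in\Lambda a$ and $f\in H^2$, then every term in formula (\ref{formula}) for $Y(Bf)(z)$ is zero. So $Y$ leaves $BH^2$ invariant, and the self-adjoint operator $Y_1=T_B^*YT_B$ satisfies $T_BY_1=YT_B$. It follows that $Y_1$ commutes with $T_F$, so $Y_1\in\calm$. By Proposition \ref{representation}(c), $h_{Y_1}=\chi(\gamma)h_Y$ on $R_\gamma$ for $\gamma\in\Lambda$, and both weights vanish elsewhere. Therefore $Y_1\in\mathcal C$ and $Q(Y_1)=Q(Y)$, so $Y_1=Y$. This forces $\chi=1$ on the generators of $\Lambda$. Hence $B$ is $\Lambda$-invariant.

If $f\in H^2$ is $\Lambda$-invariant, then $(f-f(a))/B$ is again a $\Lambda$-invariant member of $H^2$. By Lemma \ref{iteration}, $F$ is a bounded analytic function of $B$. Since $F$ is primitive, $B$ has only one zero, and so $\Lambda$ is trivial. Thus $h_Y$ vanishes off the diagonal, and Proposition \ref{representation} gives $SY=YS$. A self-adjoint operator commuting with $S$ is $cI$ for a real $c$. Here $|c|\le\|X\|$, and $h_X=h_Y=c$ on the diagonal. This proves the {\sc Claim}.

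\medskip
By linearity, $h_X$ has a constant value $\tau(X)$ on the diagonal for every $X\in\calm$. The functional $\tau$ is weakly continuous and $\tau(I)=1$. It is positive, by the {\sc Claim} applied to $X-I$ when $0\le X\le2I$. Proposition \ref{representation}(b) gives
\[
h_{U_\gamma X}(z,\zeta)=\sqrt{\gamma'(z)}\,h_X(\gamma(z),\zeta),\qquad
h_{XU_\gamma}(z,\gamma(\zeta))=\sqrt{\gamma'(\zeta)}\,h_X(z,\zeta).
\]
Put $\zeta=\gamma(z)$ in the first identity and $\zeta=z$ in the second, and replace $X$ by $U_\gamma^{-1}X$ and $XU_\gamma^{-1}$, respectively. The result is
\begin{equation}\label{coefficients}
h_X(z,\gamma(z))=\sqrt{\gamma'(z)}\;\tau(U_\gamma^{-1}X)=\sqrt{\gamma'(z)}\;\tau(XU_\gamma^{-1}).
\end{equation}

Let $\caln\subset\calm$ be the von Neumann algebra generated by the $U_\gamma$. By (\ref{coefficients}), $\tau(WX)=\tau(XW)$ for $W\in\caln$ and $X\in\calm$, and if these numbers vanish for all $W\in\caln$, then $X=0$. The Cauchy--Schwarz inequality now shows that $\tau$ is faithful. So $\tau$ restricts to a faithful normal trace on $\caln$, with $\tau(U_\gamma)=0$ for $\gamma\ne\id$. The GNS construction therefore identifies $\caln$ with $L(\Gamma_F)$.

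Finally, let $X\in\calm$ with $0\le X\le I$. For $W\in\caln$,
\[
0\le\tau(WXW^*)=\tau(XW^*W)\le\tau(W^*W).
\]
The Radon--Nikodym theorem for traces gives $X_0\in\caln$ with $\tau(XW)=\tau(X_0W)$ for all $W\in\caln$. Then $X=X_0$. Hence $\calm=\caln$.
\end{proof}

\begin{theorem}\label{classification}
Write $\phi=F\circ\theta$ with $F$ primitive and $\theta$ inner, and let $n=\deg\theta$.
\begin{itemize}
\item[(a)] $\{\tphi,\tphi^*\}'$ is isomorphic to $L(\Gamma_F)\mathbin{\bar\otimes}\mathcal L(\ell^2_n)$, where $\mathcal L(\ell^2_n)$ is the algebra of all bounded operators on $n$-dimensional Hilbert space.
\item[(b)] $\tpsi$ is unitarily equivalent to $\tphi$ if and only if $\psi=F\circ\eta$ for an inner function $\eta$ of degree $n$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{wold}, $\tphi$ is unitarily equivalent to $T_F\otimes I_n$. This gives the sufficiency in (b) and, with Theorem \ref{primitive}, it gives (a).

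Suppose a unitary operator intertwines $\tphi$ and $\tpsi$. By Corollary \ref{doubly}, $\Sigma(\phi,\psi)$ has a doubly inner component, so $\psi\circ u=\phi\circ v$ with $u$ and $v$ inner. Write $\psi=F_1\circ\eta$ with $F_1$ primitive and $\eta$ inner. Then $F_1\circ(\eta\circ u)=F\circ(\theta\circ v)$, so $F_1=F\circ\gamma$ for an automorphism $\gamma$, by Proposition \ref{factorization}(b). Replacing $\eta$ by $\gamma\circ\eta$, we may assume that $\psi=F\circ\eta$.

Let $k=\deg\eta$. Some unitary operator intertwines $T_F\otimes I_n$ and $T_F\otimes I_k$, and hence also their adjoints. It is therefore a $k\times n$ matrix $(W_{ij})$ with entries in $\calm$, and $\sum_iW_{ij}^*W_{ij}=I=\sum_jW_{ij}W_{ij}^*$ in the strong operator topology. The normal trace of Theorem \ref{primitive} gives
\[
n=\sum_{i,j}\tau(W_{ij}^*W_{ij})=\sum_{i,j}\tau(W_{ij}W_{ij}^*)=k,
\]
whether these numbers are finite or infinite.
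\end{proof}

The reducing subspaces of $\tphi$ are the ranges of the projections in the algebra described in (a). That algebra is trivial only when $n=1$ and $\Gamma_F$ is trivial, which yields the following criterion.

\begin{corollary}
$\tphi$ has a nontrivial reducing subspace if and only if $\phi$ is a function of an inner function of degree greater than one, or $\phi\circ\gamma=\phi$ for some automorphism $\gamma\ne\id$.
\end{corollary}

\noindent{\em Remark.} These results do not classify analytic Toeplitz operators up to similarity, nor do they decide when a compact intertwining operator exists, as it does in Cowen's example \cite{Cow2}.

\section{Extended Eigenvalues}\label{eevs}

Let $\ee{\tphi}$ denote the set of extended eigenvalues of $\tphi$. It does not contain $0$, because $\tphi$ is injective.

\begin{theorem}
Let $\phi\in H^\infty$ be nonconstant.
\begin{itemize}
\item[(a)] $\lambda\in\ee{\tphi}$ if and only if $\phi\circ u=\lambda\,(\phi\circ\omega)$ for some inner function $u$ and some self-map $\omega$.
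\item[(b)] $\ee{\tphi}$ is a semigroup under multiplication.
\item[(c)] If $\phi$ is a covering map onto $\Omega$, then $\lambda\in\ee{\tphi}$ if and only if $\Omega\setminus\lambda\Omega$ has capacity zero.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions in (a) and (c) fail for $\lambda=0$. For $\lambda\ne0$, apply Theorems \ref{main} and \ref{covering} to the pair $(\lambda\phi,\phi)$. If $\lambda,\mu\in\ee{\tphi}$, then $T_{\lambda\mu\phi}\propto T_{\mu\phi}$ and $T_{\mu\phi}\propto\tphi$, so (b) follows from Proposition \ref{transitive}.
\end{proof}

For example, let $\phi$ be a covering map onto an annulus $\{r<|w|<1\}$, $r>0$, from which one point has been removed. The only $\lambda$ with $\lambda^{-1}\phi(\U)\subset\phi(\U)$ is $\lambda=1$, yet (c) shows that $\ee{\tphi}$ is the entire unit circle.

\end{document}
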